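\documentclass[12pt,a4paper]{amsproc}
\usepackage{amssymb,amscd,mathrsfs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\X}{\mathscr X}
\newcommand{\F}{\mathscr F}
\newcommand{\W}{\mathscr W}
\newcommand{\J}{\mathscr J}
\newcommand{\E}{\mathsf E}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The splitting order of a complex interpolation scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}{\bf
At each $\theta\in(0,1)$, the Rochberg spaces of a Banach couple form exact sequences $0\to\X^{(n)}\to\X^{(n+k)}\to\X^{(k)}\to0$. We determine all possible ways in which these sequences can split. There is a number $\sigma(\theta)\in\{1,2,\dots,\infty\}$ such that splitting occurs exactly when $n+k\le\sigma(\theta)$. A function $\sigma$ arises from some couple if and only if only countably many points of $\{\sigma>1\}$ lie outside the interior of $\{\sigma=\infty\}$. Thus a question of Cabello S\'anchez, Castillo and Kalton, whether triviality of the first sequence forces triviality of the others, has an affirmative answer off a countable set of parameters, and this set is arbitrary. We also construct, for each $m\ge2$, a couple for which $\X^{(m)}$ is a Hilbert space, while the sequences are singular exactly for $n\ge m$ and cosingular exactly for $k\ge m$.}
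\end{abstract}

\section{Introduction}

Differentiating a complex interpolation scale produces a twisted sum of the interpolation space with itself. This goes back to Rochberg and Weiss \cite{rw}, and the scale of $\ell_p$ spaces leads in this way to the spaces of Kalton and Peck \cite{kp}. Retaining $n$ Taylor coefficients gives Rochberg's spaces $\X^{(n)}$ \cite{roch}. Cabello S\'anchez, Castillo and Kalton \cite{cck} arranged them into exact sequences
\begin{equation}\tag{$\E_{n,k}$}
\begin{CD}0@>>>\X^{(n)}@>>>\X^{(n+k)}@>>>\X^{(k)}@>>>0\end{CD}
\end{equation}
and proved that if $\E_{1,1}$ is nontrivial, singular or cosingular, then so is every $\E_{n,k}$. They asked \cite[Section 6.1]{cck} whether the converse holds for nontriviality.

For general analytic families one can annihilate the first derivative by a change of variable with a critical point; see \cite{ccc,ccfg} for such reparametrizations. The real problem concerns couples. Here Castillo, Corr\^ea, Ferenczi and Gonz\'alez \cite{ccfg}, continuing work of Kalton \cite{kal}, showed that for superreflexive K\"othe spaces triviality at a single parameter forces one endpoint to be a weighted version of the other. Then all the sequences split at all parameters. For arbitrary couples they obtained isometric results, and left open whether the differential process is locally or globally stable.

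We give a complete description for arbitrary couples. Splitting of $\E_{n,k}$ turns out to depend only on $n+k$, so it is governed by one function $\sigma(\theta)$, the \emph{splitting order}. If $\E_{1,1}$ splits at two points whose distance is small compared with the reciprocals of the projection constants, then all the sequences split at every point between them (Theorem~\ref{two}). Consequently
\begin{equation}\tag{$*$}
\{\sigma>1\}\setminus\operatorname{int}\{\sigma=\infty\}\quad\text{is countable}.
\end{equation}
Our main result, Theorem~\ref{main}, says that $(*)$ is the only restriction on $\sigma$. For instance, $\E_{1,1}$ may split precisely at the rationals, with a finite order prescribed at each of them. On the other hand, it cannot split precisely on a Cantor set. Splitting is therefore neither locally nor globally stable. Bounded splitting, by contrast, is globally stable (Corollary~\ref{bounded}), which answers a question in \cite{ccfg}.

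We then turn to Hilbert spaces and show that the converses of all three implications of \cite{cck} fail together, at any prescribed order (Theorem~\ref{hilbert}).

Several of the tools are classical. Lemma~\ref{window} uses the Eilenberg swindle in the manner of Kuiper \cite{kuiper}, and Lemma~\ref{glue} is a version of Cartan's lemma on matrix factorization. Adding up increasingly twisted pieces is the method of Enflo, Lindenstrauss and Pisier \cite{elp}. The last construction borrows the logarithmic levels of \cite{kp} and the duality pairing of \cite{roch}.

\section{Preliminaries}

\subsection{Exact sequences}
All spaces are complex. A short exact sequence \emph{splits}, or is trivial, if its quotient map has a bounded linear right inverse. It is \emph{singular} if the quotient map is strictly singular, and \emph{cosingular} if the embedding is strictly cosingular.

An operator is \emph{onto with constant $K$} if every $y$ has a preimage of norm at most $K\|y\|$. A perturbation of norm at most $1/(2K)$ leaves it onto with constant $2K$. The letter $K$ denotes constants that may change from line to line.

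\subsection{Calder\'on spaces}
Let $(X_0,X_1)$ be a Banach couple and $\mathbb S=\{0<\Re z<1\}$. We use the Calder\'on space $\F$ of \cite[Section 4.1]{bl}, whose boundary functions $t\mapsto f(j+it)$ belong to $C_0(\R,X_j)$. Put $\delta_zf=f(z)$ and $X_z=\delta_z\F$, with the quotient norm. The translations $\tau_tf=f(\cdot+it)$ form a strongly continuous group of isometries of $\F$, so $X_{z+it}=X_z$.

Let $\varphi_s$ map $\mathbb S$ conformally onto the disc, with $\varphi_s(s)=0$. Multiplication by $\varphi_s$ is an isometry of $\F$ onto $\ker\delta_s$. We have
\begin{equation}\label{schwarz}
|\varphi_s(z)|\le\frac{|z-s|}{\dist(s,\partial\mathbb S)},\qquad
\|f(z)\|_{X_z}\le\|f(s)\|_{X_s}+2|\varphi_s(z)|\,\|f\|.
\end{equation}
The first inequality is Schwarz's lemma. For the second, write $f=q+\varphi_sr$ with $q$ almost extremal for $f(s)$.

\subsection{Rochberg spaces}
The space $\X^{(n)}_\theta$ consists of the Taylor expansions $[f]$ of $f(\theta+\zeta)$ modulo $\zeta^n$, for $f\in\F$, with the quotient norm. Thus $\X_\theta^{(1)}=X_\theta$. The decay required in $\F$ does not affect these spaces: one can always multiply by a function $h(z)=p(z)e^{z^2}$, with $p$ a polynomial, such that $h(\theta+\zeta)=1+O(\zeta^n)$.

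By \cite[Theorem 1]{cck}, the sequence $\E_{n,k}$ is exact. Its embedding $\imath_{n,n+k}$ is multiplication by $\zeta^k$, and its quotient map $\pi_{n+k,k}$ is truncation. We omit $\theta$ when it is fixed.

\section{The splitting order}

The results of this section use only exactness, so they hold for all the admissible spaces of analytic functions considered in \cite{cck}. Define
$$\sigma(\theta)=\sup\{m:\ \pi_{m,1}:\X_\theta^{(m)}\to\X_\theta^{(1)}\text{ has a bounded linear right inverse}\}.$$

\begin{proposition}\label{order}
The sequence $\E_{n,k}$ splits at $\theta$ if and only if $n+k\le\sigma(\theta)$.
\end{proposition}

\begin{proof}
Let $T$ be a right inverse of $\pi_{m,1}$. By exactness and induction on $l\le m$, the map $(x_j)_{j<l}\mapsto\sum_j\zeta^j\pi_{m,l}Tx_j$ is an isomorphism of $X_\theta^l$ onto $\X^{(l)}$. In these coordinates every $\E_{n,k}$ with $n+k\le m$ is a direct sum.

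Conversely, suppose $\pi_{n+k,k}$ has a right inverse. Then so does $\pi_{k+1,k}$. For $j\le k$, the preimage of $\zeta^{k-j}\X^{(j)}$ under $\pi_{k+1,k}$ is $\zeta^{k-j}\X^{(j+1)}$, so restriction gives a right inverse of $\pi_{j+1,j}$. Composing right inverses of $\pi_{2,1},\dots,\pi_{k,k-1}$ and $\pi_{n+k,k}$, we obtain one for $\pi_{n+k,1}$.
\end{proof}

\begin{proposition}\label{sing}
The sequence $\E_{n,k}$ is singular if and only if $\E_{n,1}$ is.
\end{proposition}

\begin{proof}
Up to embeddings, $\pi_{n+1,1}$ is a restriction of $\pi_{n+k,k}$. This gives one implication.

For the other we use \cite[Lemma 3]{cck}. It concerns a morphism of short exact sequences that is the identity on the quotients, and says that the middle map is strictly singular provided the map on the subspaces and the quotient map of the first sequence are. Apply it to the truncation $\E_{n+k,1}\to\E_{k,1}$. If $\pi_{n+1,1}$ is strictly singular, so is $\pi_{n+k+1,1}$. Hence strict singularity passes from $\pi_{n+k,k}$ to $\pi_{n+k+1,k+1}$.
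\end{proof}

\section{Splitting at two nearby points}

For $0<s<1$, let $c(s)$ be the infimum of the norms of the operators $\nabla:\F\to X_s$ such that
$$\nabla f=f'(s)\quad\text{whenever }f(s)=0.$$
These operators correspond to the left inverses of $\imath_{1,2}$. Thus $c(s)<\infty$ if and only if $\sigma(s)>1$.

\subsection{Transport along a vertical line}

\begin{lemma}\label{transport}
Let $\nabla$ be as above, with $\|\nabla\|\le C$. There is a strongly continuous group $U_s$ on $X_s$ such that $\|U_s(t)\|\le e^{C|t|}$ and
\begin{equation}\label{duhamel}
U_s(-t)f(s+it)=f(s)+i\int_0^tU_s(-r)\nabla\tau_rf\,dr\qquad(f\in\F).
\end{equation}
\end{lemma}

\begin{proof}
Let $D$ be the generator of $(\tau_t)$, so that $DF=iF'$. For $F$ in its domain put
$$L(F(s))=i(F'(s)-\nabla F).$$
This gives a well-defined, densely defined operator on $X_s$.

Fix such an $F$ with $y=F(s)\ne0$, and choose $W\in\F$ with $W(s)=i\nabla F$. In $X_s$ we have
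$$y+tLy=(F-tW)(s+it)+o(t).$$
If $q(s)=y$ and $\|q\|\le2\|y\|$, write $F=q+\varphi_sr$. Then
$$(F-tW)(s+it)=q(s+it)+k_t(s+it),\qquad k_t=\varphi_s(s+it)\,r-tW\in\F.$$
Here $\|k_t\|=O(|t|)$. Since $\nabla(\varphi_sr)=\varphi_s'(s)r(s)$, we also have $k_t(s)=-it\nabla q+O(t^2)$. Both estimates are uniform in $q$. Applying \eqref{schwarz} to $k_t$ and taking the infimum over $q$ gives
$$\|y+tLy\|\le(1+C|t|)\|y\|+o(t).$$
Thus $L-C$ and $-L-C$ are dissipative.

For $\lambda>C$ and $F=(\lambda\mp D)^{-1}f$ we have
$$(\lambda\mp L)F(s)=f(s)\pm i\nabla F,\qquad\|\nabla F\|\le(C/\lambda)\|f\|.$$
By successive approximation, $\lambda\mp L$ is onto. The Lumer--Phillips theorem \cite[Section II.3]{en} now shows that $L$ generates a group with the stated bound. For $f$ in the domain of $D$, differentiating $U_s(-t)f(s+it)$ gives \eqref{duhamel}. The general case follows by density.
\end{proof}

In particular, the operators $R_s(t)=U_s(-t)\delta_{s+it}-\delta_s:\F\to X_s$ satisfy
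\begin{equation}\label{lip}
R_s(0)=0,\qquad\|R_s(t)-R_s(t')\|\le Ce^{C\max(|t|,|t'|)}|t-t'|.
\end{equation}

\subsection{Making the transport periodic}
The group $U_s$ may grow exponentially. The next lemma lets us replace it by a periodic family, at the cost of taking infinitely many copies of the space.

Let $\mathcal A$ be the Banach algebra of series $A=\sum_{n\in\mathbb Z}A_nu^n$, with $A_n\in\mathcal B(\ell_1)$ and $\|A\|=\sum2^{|n|}\|A_n\|<\infty$. If $V$ is an operator on $Y$ with $\|V^{\pm1}\|\le2$, then $A\mapsto A[V]=\sum A_n\otimes V^n$ is a contractive homomorphism into $\mathcal B(\ell_1(Y))$.

\begin{lemma}\label{window}
There are $\eta>0$ and an entire function $\Gamma(w)=\sum\Gamma_n(w)u^n$ with values in $\mathcal A$ such that $\Gamma(w+i)=u^{-1}\Gamma(w)$ and $\Gamma(w)$ is invertible for $|\Re w|\le2\eta$.
\end{lemma}

\begin{proof}
For $I\subset\N$, let $u_I$ multiply the coordinates in $I$ by $u$ and fix the others. If $I,I'$ are disjoint and infinite, then $u_I$ and $u_{I'}$ are conjugate by a permutation $\Pi$ with $\Pi^2=1$. The path $\frac12(1+\Pi)+\frac12e^{i\pi t}(1-\Pi)$ joins $1$ to $\Pi$, so $u_I$ and $u_{I'}$ lie in the same component of the invertible group.

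Partition $\N$ into three infinite sets $I_1,I_2,I_3$. The elements $u_{I_1},u_{I_2},u_{I_3}$ and $u_{I_1\cup I_2}=u_{I_1}u_{I_2}$ all lie in one component, which must therefore be that of $1$. Hence $u=u_{I_1}u_{I_2}u_{I_3}$ lies there too.

It follows that there is a continuous path $\gamma:\R\to\mathcal A$ of invertibles with $\gamma(t+1)=u^{-1}\gamma(t)$. Put
$$\Gamma(w)=\sqrt{M/\pi}\int_\R e^{M(w-it)^2}\gamma(t)\,dt.$$
This function is entire and satisfies the functional equation. For large $M$ it is invertible on $i[0,1]$. By compactness and the functional equation, it is invertible on a strip.
\end{proof}

\subsection{A boundary value problem}
For a Banach space $Y$, let $\Lambda(Y)$ be the space of $1$-periodic $Y$-valued H\"older functions of exponent $1/2$. Let $\Pi_-$ and $\Pi_+$ be the projections onto the frequencies $\le0$ and $>0$, with ranges $\Lambda_\mp(Y)$. We use two standard facts.

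First, $\Pi_\pm$ are bounded by an absolute constant. This is Privalov's theorem \cite[Section III.13]{zyg}, applied after composing with functionals. Second, a metric quotient map $Y\to Y'$ induces a map $\Lambda(Y)\to\Lambda(Y')$ that is onto with an absolute constant. Indeed, the H\"older norm is equivalent to a weighted supremum of the Faber--Schauder coefficients \cite{cies}, and these can be lifted one at a time.

\begin{theorem}\label{two}
There is an absolute constant $c_0>0$ with the following property. If $0<a<b<1$ and
$$C>\max\{c(a),\,c(b),\,1/a,\,1/(1-b)\},\qquad C(b-a)\le c_0,$$
then $\sigma(\theta)=\infty$ for every $\theta\in(a,b)$.
\end{theorem}

\begin{proof}
Fix $\Gamma$ and $\eta$ once and for all. Put
$$\ell=(b-a)/\eta,\qquad\e=C\ell,\qquad w=(z-a)/\ell.$$
In this proof $K$ is absolute, and $c_0$ is chosen to make $\e$ sufficiently small. Write $\mathbf F=\ell_1(\F)$ and $\mathbf X_z=\ell_1(X_z)$, and extend all operators coordinatewise.

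For $-\eta\le\Re w\le2\eta$ define
$$M(z)=\Gamma(w)[\tau_\ell],\qquad Q_z=\delta_zM(z)=\sum_n\Gamma_n(w)\,\delta_{z+in\ell}.$$
We have $\|M(z)^{\pm1}\|\le K$, so $Q_z:\mathbf F\to\mathbf X_z$ is onto with constant $K$. Since $\Gamma_n(w+i)=\Gamma_{n+1}(w)$, the map $z\mapsto Q_z$ has period $i\ell$.

Let $\mathscr P$ be the space of continuous $i\ell$-periodic functions $q:\{a\le\Re z\le b\}\to\mathbf F$, analytic inside, whose traces $q_s(t)=q(s+i\ell t)$, $s=a,b$, belong to $\Lambda(\mathbf F)$. Give it the maximum of the two trace norms. Put
$$\mathscr N=\{q\in\mathscr P:Q_zq(z)=0\text{ for all }z\},\qquad\mathscr D=\Lambda_-(\mathbf X_a)\oplus\Lambda_+(\mathbf X_b).$$
The Laurent expansion in $e^{2\pi w}$ gives a decomposition $q=q^-+q^+$, where $q^-$ and $q^+$ are the Poisson extensions of $\Pi_-q_a$ and $\Pi_+q_b$. These two boundary functions can be prescribed arbitrarily in $\Lambda_-(\mathbf F)$ and $\Lambda_+(\mathbf F)$. Therefore
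$$J_0:\mathscr P\to\mathscr D,\qquad J_0q=(\Pi_-\delta_aq_a,\ \Pi_+\delta_bq_b)$$
is onto with constant $K$.

\smallskip
\emph{Step 1: there is an operator $J$ vanishing on $\mathscr N$ with $\|J-J_0\|\le K\e$.}
For $s=a,b$ put $w_s=(s-a)/\ell$ and
$$V_s(t)=U_s(\ell t)\,\Gamma(w_s+it)[U_s(\ell)].$$
This operator on $\mathbf X_s$ is invertible and $1$-periodic in $t$. Substituting $\delta_{s+ir}=U_s(r)(\delta_s+R_s(r))$ gives $V_s(t)^{-1}Q_{s+i\ell t}=\delta_s+B_s(t)$, where
$$B_s(t)=\Gamma(w_s+it)[U_s(\ell)]^{-1}\sum_n\Gamma_n(w_s+it)\,U_s(n\ell)R_s(\ell(t+n)).$$
By \eqref{lip}, on $0\le t\le1$ the function $U_s(n\ell)R_s(\ell(t+n))$ has supremum and Lipschitz constant at most
$$\e(|n|+1)e^{\e(2|n|+1)}\le K\e2^{|n|}.$$
So the periodic function $B_s$ has supremum and Lipschitz constant at most $K\e$. We may take
$$Jq=\big(\Pi_-(\delta_a+B_a)q_a,\ \Pi_+(\delta_b+B_b)q_b\big).$$

\emph{Step 2: if $J_0q=0$, then $\dist(q,\mathscr N)\le K\e\|q\|$.}
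The Laurent coefficients of $q^-$ lie in $\ker\delta_a$, and those of $q^+$ lie in $\ker\delta_b$. Hence $q^-=\varphi_ar^-$ and $q^+=\varphi_br^+$, with $r^\pm\in\mathscr P$ and $\|r^\pm\|\le K\|q\|$. Here $\varphi_s$ acts on the values of $r^\pm$, as an operator on $\mathbf F$.

For $r\in\mathbf F$ and $s=a,b$ we have $Q_z(\varphi_sr)=Q_zT_s(z)r$, where
$$T_s(z)=M(z)^{-1}\sum_n\varphi_s(z+in\ell)\,\Gamma_n(w)\,\tau_\ell^n.$$
This function is $i\ell$-periodic and analytic for $-\eta<\Re w<2\eta$. For $0\le\Im w\le1$, \eqref{schwarz} gives $|\varphi_s(z+in\ell)|\le K\e(|n|+1)$. Thus $\|T_s(z)\|\le K\e$, and by Cauchy's estimates $T_s$ is a multiplier of $\mathscr P$ of norm at most $K\e$. Since $q-T_ar^--T_br^+\in\mathscr N$, the assertion follows.

\smallskip
\emph{Step 3: $J$ induces an isomorphism $\mathscr P/\mathscr N\to\mathscr D$ whose inverse has norm at most $K$.}
It is onto by Step 1. Given $q$, choose $q'$ with $J_0q'=J_0q$ and $\|q'\|\le K\|J_0q\|$. Applying Step 2 to $q-q'$ yields
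$$\dist(q,\mathscr N)\le K\|Jq\|+K\e\|q\|.$$
Now take the infimum over $q+\mathscr N$.

\smallskip
\emph{Step 4: construction of the right inverses.}
Fix $\theta\in(a,b)$. Define
$$\Xi:\mathbf X_a\to\mathscr P/\mathscr N,\quad\Xi x=J^{-1}(x,0),\qquad
\operatorname{ev}:\mathscr P/\mathscr N\to\mathbf X_\theta,\quad\operatorname{ev}(q+\mathscr N)=Q_\theta q(\theta).$$
For $k\in\mathbf F$, regarded as a constant function, $J_0k=(\delta_ak,0)$. Steps 1 and 3 therefore give
\begin{equation}\label{close}
\|\operatorname{ev}\Xi\,\delta_a-Q_\theta\|\le K\e.
\end{equation}
In particular $\operatorname{ev}\Xi$ is onto.

If $Q_\theta k=0$, then $k=M(\theta)^{-1}(\varphi_\theta r)$ with $\|r\|\le K\|k\|$. Expand $\Gamma((\theta-a)/\ell)^{-1}=\sum A_nu^n$. Then
$$\delta_ak=\sum_n\varphi_\theta(a+in\ell)A_n\delta_{a+in\ell}r,$$
which has norm at most $K\e\|k\|$. It follows that $\|\delta_ak\|\le K\|Q_\theta k\|+K\e\|k\|$ for every $k$. If $\operatorname{ev}\Xi x=0$, choose $k$ with $\delta_ak=x$ and $\|k\|\le2\|x\|$. By \eqref{close}, $\|x\|\le K\e\|x\|$, so $x=0$. Thus $\operatorname{ev}\Xi$ is an isomorphism.

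Finally, fix $m$. For $q\in\mathscr P$ write $M(\theta+\zeta)q(\theta+\zeta)=\sum_j\zeta^jp_j$, with $p_j\in\mathbf F$. The expansion of $Q_zq(z)$ at $\theta$ modulo $\zeta^m$ is $\sum_{j<m}\zeta^j[p_j]$. This defines a bounded operator $\mathscr P/\mathscr N\to\ell_1(\X_\theta^{(m)})$ lifting $\operatorname{ev}$. Compose it with $\Xi(\operatorname{ev}\Xi)^{-1}$ and compress to the first coordinate. The result is a right inverse of $\pi_{m,1}$.
\end{proof}

\begin{corollary}\label{countable}
The splitting order of every Banach couple satisfies $(*)$.
\end{corollary}

\begin{proof}
The set $\{\sigma>1\}$ is the union of the sets $\{s\in(1/C,1-1/C):c(s)<C\}$, $C\in\N$. All but countably many points of a subset of $\R$ are limits of that subset from both sides. By Theorem~\ref{two}, such points are interior to $\{\sigma=\infty\}$.
\end{proof}

\subsection{Bounded splitting}
The differential at $\theta$ is called \emph{bounded} if $f\mapsto f'(\theta)$ is a bounded map $\F\to X_\theta$. The following result was known for K\"othe spaces \cite{kal} and for the $(\theta,1)$-method \cite{cjmr}. The general case is asked in the introduction of \cite{ccfg}.

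\begin{corollary}\label{bounded}
Suppose $X_0\cap X_1$ is dense in both $X_0$ and $X_1$. If the differential is bounded at some $\theta$, then $X_0=X_1$ with equivalent norms.
\end{corollary}

\begin{proof}
Take $\nabla f=f'(\theta)$ in Lemma~\ref{transport}. Then $L=0$, so $\|f(\theta+it)-f(\theta)\|_{X_\theta}\le C|t|\,\|f\|$. For large $M$, the vector
$$x=\sqrt{M/\pi}\int_\R e^{-Mt^2}f(\theta+it)\,dt$$
is within $\|f\|/2$ of $f(\theta)$ in $X_\theta$. Moving the contour to either boundary line gives $\|x\|_{X_0\cap X_1}\le e^M\|f\|$. By successive approximation, $X_\theta=X_0\cap X_1$ with equivalent norms. Hence on the intersection
$$\max(\|x\|_{X_0},\|x\|_{X_1})\le K\|x\|_{X_0}^{1-\theta}\|x\|_{X_1}^\theta,$$
and the two norms are equivalent there.
\end{proof}

\section{Couples with prescribed splitting order}

\subsection{Pull-back couples}
For a square matrix $A$, let $|A|$ be the larger of its operator norms on $\ell_1$ and $\ell_\infty$. For a compact interval $I$, possibly a point, let $\W(I)$ be the Banach algebra of series $G(z)=\sum_{\nu\in\mathbb Z}G_\nu e^{\nu z}$, with $p\times p$ matrix coefficients, such that
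$$\|G\|_I=\sum_\nu|G_\nu|\,e^{\sqrt{|\nu|}}\max_{s\in I}e^{\nu s}<\infty.$$
The size $p$ will vary, and no constant will depend on it.

Let $\beta:E\to Z$ be a metric quotient map, with $E$ a finite-dimensional $\ell_4$ space. Let $\rho$ be a right inverse of least norm $\kappa$. The number $\kappa$ can be made arbitrarily large, because the projection constants of subspaces of $\ell_4^d$ are unbounded as $d\to\infty$ \cite{murray}.

For a Banach space $Y$ put $Y^\sharp=\ell_4(\mathbb Z\times\{1,\dots,p\};Y)$, and let $S$ be the shift in $\mathbb Z$. The least norm of a right inverse of $\beta:E^\sharp\to Z^\sharp$ is again $\kappa$. Associate with $G\in\W(\{\theta\})$ the operator series
$$\widehat G(z)=\sum_\nu G_\nu e^{\nu z}S^\nu.$$
This correspondence is multiplicative. Thanks to the weight $e^{\sqrt{|\nu|}}$, the $j$-th formal Taylor coefficient of $\widehat G$ at $\theta$ has norm at most $K_j\|G\|_\theta$ on every $Y^\sharp$. Define
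$$\J^m_\theta(G)=\big\{(v,y)\in(E^\sharp\oplus Z^\sharp)[\zeta]/(\zeta^m):\ \beta v=\widehat G(\theta+\zeta)y\big\},$$
with the $\ell_4$ norm of the coefficients. Let $s_m(G,\theta)$ be the infimum of the norms of the right inverses of the truncation $\J^m_\theta(G)\to\J^1_\theta(G)$.

\begin{lemma}\label{local}
The following hold, with constants independent of $\beta$.
\begin{itemize}
\item[(a)] $s_m(G,\theta)$ is finite, and it equals $1$ if $G$ is constant. For a block diagonal matrix it is the maximum of its values on the blocks.
\item[(b)] If $G=PG'R$ with $P,R$ invertible in $\W(\{\theta\})$, then $s_m(G,\theta)\le Ks_m(G',\theta)$, where $K$ depends only on $m$ and on bounds for $\|P^{\pm1}\|_\theta$ and $\|R^{\pm1}\|_\theta$. In particular, $s_m(cR,\theta)\le K$ for every scalar $c$.
\item[(c)] Let $g(z)=\gamma e^{\pm N(z-\theta)}$ be scalar, with $N\in\N$ and $t=\kappa|\gamma|\le3$. For $m\ge2$,
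$$K_m^{-1}\min(N,tN^{m-1})\le s_m(g,\theta)\le1+K_mtN^{m-1}.$$
\end{itemize}
\end{lemma}

\begin{proof}
The formula
$$(v,y)\mapsto\big(v+(\widehat G(\theta+\zeta)-\widehat G(\theta))\rho y,\ y\big)$$
defines a right inverse. This gives the first two assertions of (a) and the upper bound in (c). Block diagonal matrices give $\ell_4$-sums, which completes (a). For (b), use the isomorphisms $(v,y)\mapsto(\widehat P^{-1}v,\widehat Ry)$, which commute with truncation.

For the lower bound in (c), absorb the isometry $S^{\pm N}$ into $y$. Apply a right inverse of norm $s$ to the vectors $(\gamma\rho y,y)$. Its coefficients are operators $v_j:Z^\sharp\to E^\sharp$ and $y_j:Z^\sharp\to Z^\sharp$ of norm at most $4s$, with $y_0=1$. Comparing coefficients of $\zeta^{m-1}$ gives
$$\beta v_{m-1}=\gamma\frac{(\pm N)^{m-1}}{(m-1)!}(1+A),\qquad\|A\|\le K_ms/N.$$
If $\|A\|>1/2$, then $s\ge N/(2K_m)$. Otherwise a multiple of $v_{m-1}(1+A)^{-1}$ is a right inverse of $\beta$, and so $\kappa\le8s(m-1)!/(|\gamma|N^{m-1})$.
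\end{proof}

\begin{lemma}\label{couple}
Given countably many pairs $(\beta_i,G_i)$ with $\|G_i\|_{[0,1]}\le1$, there is a couple of separable uniformly convex spaces, with dense intersection, for which
$$\sigma(\theta)\ge m\iff\sup_is_m(G_i,\theta)<\infty.$$
\end{lemma}

\begin{proof}
First take one pair $(\beta,G)$. For $s=0,1$, let $X_s$ consist of the sequences $(v_\nu,y_\nu)_{\nu\in\mathbb Z}$ in $E^p\oplus Z^p$ such that
$$(e^{\nu s}v_\nu,e^{\nu s}y_\nu)_\nu\in E^\sharp\oplus_4Z^\sharp,\qquad\beta v_\nu=\sum_\mu G_\mu y_{\nu-\mu},$$
with the norm given by the first condition. The vectors $(G*\tilde y+u,\beta\tilde y)$, with $\tilde y,u$ finitely supported and $\beta u=0$, are dense in both spaces.

Multiply the $\nu$-th coordinate of each $f\in\F$ by $e^{\nu z}$. By the Poisson representation on the strip, this identifies $\F$ isometrically with the space of those $(v,y)$ in the Calder\'on space of the constant couple $E^\sharp\oplus_4Z^\sharp$ that satisfy $\beta v(z)=\widehat G(z)y(z)$. Taylor expansion then gives a bounded injection $\X^{(m)}_\theta\to\J_\theta^m(G)$ commuting with truncation.

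To see that it is onto, take $(v,y)\in\J_\theta^m(G)$, regarded as a pair of polynomials in $z-\theta$. Lift the coefficients of $y$, preserving norms, to obtain an $E^\sharp$-valued polynomial $\tilde y$. Let $u$ be the Taylor polynomial of $v-\widehat G\tilde y$ of degree less than $m$, so that $\beta u=0$. With $h$ as in Section 2.3, the function $h\cdot(\widehat G\tilde y+u,y)$ belongs to the Calder\'on space, satisfies the equation, and has expansion $(v,y)$. All the bounds depend only on $m$ and $\theta$.

For countably many pairs, take the $\ell_4$-sum of these couples. The same argument identifies $\X_\theta^{(m)}$ with the $\ell_4$-sum of the spaces $\J_\theta^m(G_i)$, and the equivalence follows. The endpoints are isometric to subspaces of quotients of $\ell_4$, so they are uniformly convex.
\end{proof}

\subsection{Gluing matrix functions}
Write $G\approx_\eta G'$ on $I$ if, after signed permutations of the rows and columns of $G'$, one has $G=PG'R$ with $\|P-1\|_I,\|R-1\|_I\le\eta$. For small errors this relation is symmetric and transitive, up to an absolute factor in the error. Taking a direct sum of copies of one relation does not increase the error.

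\begin{lemma}\label{glue}
Let $b_0<\dots<b_{r+1}$ and $I_i=[b_i,b_{i+1}]$. Let $M_i\in\W(I_i)$ have a common size. Suppose that $M_{i-1}\approx_{\eta_i}M_i$ at $b_i$ for $1\le i\le r$, with $\sum\eta_i\le1/4$. Then there is $G\in\W([b_0,b_{r+1}])$ such that $G\approx_{1/3}M_i$ on $I_i$ for every $i$.
\end{lemma}

\begin{proof}
Absorbing the permutations successively, we may assume that $M_{i-1}=P_iM_iR_i$ at $b_i$. Split a series as $F=F^-+F^+$ according as $\nu\le0$ or $\nu>0$. The norm of $F^-$ does not increase when we move to the right, nor that of $F^+$ when we move to the left. Consider the system
$$V_i=1+\sum_{l\le i}F_l^--\sum_{l>i}F_l^+,\qquad F_l=V_{l-1}(P_l-1)\in\W(\{b_l\}),$$
for $V_i\in\W(I_i)$. Its right-hand side is a contraction of constant $1/4$ for the maximum norm. So there is a solution, and it satisfies $\|V_i-1\|_{I_i}\le1/3$. Subtracting consecutive equations gives $V_i=V_{i-1}P_i$ at $b_i$.

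In the same way we find $V_i'$ with $V_i'=R_iV_{i-1}'$ at $b_i$. The series $V_iM_iV_i'$ then all have the same coefficients, and these define $G$.
\end{proof}

We shall glue scalar multiples of the two matrices
$$A_k(x)=\begin{pmatrix}x&&&\\-1&x&&\\&\ddots&\ddots&\\&&-1&x\end{pmatrix}\quad(k\times k,\ k\ge2),\qquad
B(x)=\begin{pmatrix}x^{-1}&1\\1&0\end{pmatrix},$$
where $x=ce^{\nu z}$ with $c\ne0$. Both are invertible in every $\W(I)$. At a point $b$, and for $\eta\le1/4$, they satisfy
\begin{equation}\label{moves}
\begin{array}{lll}
\|x\|_b\le\eta:&A_k(x)\approx_{2\eta}x^k\oplus1_{k-1},&B(x)\approx_\eta x\oplus x^{-1};\\[2pt]
\|x^{-1}\|_b\le\eta:&A_k(x)\approx_\eta x1_k,&B(x)\approx_\eta1_2.
\end{array}
\end{equation}
The second line is immediate. For the first, move the top row of $A_k(x)$ to the bottom. Let $T$ be the upper shift of size $k-1$, and let $e_i$ be the unit vectors of $\C^{k-1}$. The resulting matrix is
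$$\begin{pmatrix}1-xT&0\\-xe_1^t&1\end{pmatrix}
\begin{pmatrix}-1_{k-1}&0\\0&x^k\end{pmatrix}
\begin{pmatrix}1_{k-1}&-x(1-xT)^{-1}e_{k-1}\\0&1\end{pmatrix}.$$
Similarly,
$$B(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix}\begin{pmatrix}x^{-1}&0\\0&-x\end{pmatrix}\begin{pmatrix}1&x\\0&1\end{pmatrix}.$$
Thus $A_k$ trades one rapidly growing exponential for $k$ slower ones, while $B$ reflects an exponential.

\subsection{The construction}
Fix a function $\sigma_0:(0,1)\to\{1,2,\dots,\infty\}$ satisfying $(*)$. Put $O=\operatorname{int}\{\sigma_0=\infty\}$, and list the points of $\{\sigma_0>1\}\setminus O$ as $q_1,q_2,\dots$. This list may be finite or empty. Write $O$ as an increasing union of sets $O_j$, each a finite union of compact intervals, and put
$$\Delta_j=O_j\cup\{q_l:l\le j\}.$$

Choose $d_j>0$ with $d_1\le1/10$ and $d_{j+1}\le d_j/10$, such that $10d_j$ is smaller than each of the following:
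\begin{itemize}
\item the distance between any two components of $\Delta_j$;
\item the distance between any two of the points $q_l$, $l\le j+1$;
\item the distance from $O_j$ to $\R\setminus O$.
\end{itemize}
Then choose positive integers $N_j$, each a proper divisor of the next, so large that the numbers $\eta_j=\exp(\sqrt{N_j}-N_jd_j)$ have sum below a sufficiently small absolute constant.

\begin{lemma}\label{block}
Let $N\ge2N_n$ be a multiple of $N_n$. Suppose that either $\theta_0\in[0,1]$ and $\dist(\theta_0,\Delta_n)\ge d_n$, or $\theta_0=q_l$ for some $l\le n$. There are $G\in\W([0,1])$ and $g(z)=e^{\pm N(z-\theta_0)}$ such that, at each $\theta\in[0,1]$, we have $G\approx_{1/3}M_\theta$ for a block diagonal matrix $M_\theta$ with the following properties.
\begin{itemize}
\item[(a)] If $|\theta-\theta_0|<d_n$, then $g$ is one of the blocks.
\item[(b)] If $\theta\in\Delta_n\setminus\{\theta_0\}$ and $g$ is a block, then $|g(\theta)|\le e^{-Nd_n}$.
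\item[(c)] If $\theta\in\Delta_i$ with $i\le n$, every other block is a scalar multiple of a matrix $R$ for which $\|R^{\pm1}\|_\theta$ is bounded by a constant depending only on $i$.
\end{itemize}
\end{lemma}

\begin{proof}
For each $j\le n$, the choice of $d_j$ allows us to pick a sign $\epsilon_j$ such that
\begin{equation}\label{free}
\theta_0+\epsilon_jt\notin\Delta_j\qquad(0<t\le5d_j).
\end{equation}
If $\theta_0=q_l$, we take $\epsilon_j=1$ for all $j\ge l$. Put
$$\langle\alpha,\alpha'\rangle_j=\{\theta_0+\epsilon_jt:\alpha\le t\le\alpha'\}\cap[-1,2]$$
and
$$x_j=\exp\big(N_j(\epsilon_j(z-\theta_0)-2d_j)\big),\qquad\xi_j=e^{-2N_jd_j}x_j.$$
Let $k_n=N/N_n$, and $k_j=N_{j+1}/N_j$ for $j<n$.

We place blocks on subintervals of $[-1,2]$. Start with $g=e^{\epsilon_nN(z-\theta_0)}$ on $\langle-\infty,d_n\rangle_n$, and perform the following step for $j=n,n-1,\dots,1$.

At the start of step $j$, a block $cx_j^{k_j}1_M$ ends at $\theta_0+\epsilon_jd_j$, having arrived in the direction $\epsilon_j$. Place the constant block $c1_{M(k_j-1)}$ on $\langle-\infty,d_j\rangle_j$, and $M$ copies of $cA_{k_j}(x_j)$ on $\langle d_j,3d_j\rangle_j$. Put $M'=Mk_j$ and continue as follows.
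\begin{itemize}
\item If $j=1$, place $cx_11_{M'}$ on $\langle3d_1,\infty\rangle_1$ and stop.
\item If $\epsilon_{j-1}=\epsilon_j$, place $cx_j1_{M'}$ on $\langle3d_j,d_{j-1}\rangle_j$.
\item If $\epsilon_{j-1}=-\epsilon_j$, write $cx_j=c'\xi_j$. Place $M'$ copies of $c'B(\xi_j)$ on $\langle3d_j,5d_j\rangle_j$, the constant block $c'1_{2M'}$ on $\langle5d_j,\infty\rangle_j$, and $c'\xi_j^{-1}1_{M'}$ on $\langle-d_{j-1},3d_j\rangle_j$.
\end{itemize}
In both of the last two cases, a multiple of $x_{j-1}^{k_{j-1}}1_{M'}$ arrives at $\theta_0+\epsilon_{j-1}d_{j-1}$, as the next step requires.

Between consecutive junctions, take the direct sum of all the blocks present. The junctions of step $j$ are $\theta_0+\epsilon_jt$ with $t=d_j$, $3d_j$ and, in the case of a reflection, $5d_j$. At these points we have, respectively,
$$\|x_j\|=\eta_j,\qquad\|x_j^{-1}\|=\|\xi_j\|=\eta_j,\qquad\|\xi_j^{-1}\|=\eta_j.$$
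By \eqref{moves}, the matrices on the two sides of each junction have the same size and are related by $\approx_{K\eta_j}$. Lemma~\ref{glue} provides $G$.

Property (a) is clear. Property (b) follows from \eqref{free}, because $\theta_0$ is at distance at least $d_n$ from $\Delta_n\setminus\{\theta_0\}$.

For (c), let $\theta\in\Delta_i$. By \eqref{free}, the blocks $A_{k_j}$ and $B$ of the steps $j\ge i$ are absent at $\theta$. The exponential block produced in a step $j>i$ is absent too. Indeed, if it is not reflected, its interval misses $\Delta_{j-1}$. If it is reflected, its interval can meet $\Delta_{j-1}$ only at $\theta_0$, but $\theta_0\in\Delta_{j-1}$ forces $\epsilon_{j-1}=\epsilon_j$.

So, apart from $g$, there remain only constants, the matrices $A_{k_j}(x_j)$ and $B(\xi_j)$ with $j<i$, and exponentials of rate $\pm N_j$ with $j\le i$. Up to scalar factors, these and their inverses are bounded in terms of $N_1,\dots,N_i$.
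\end{proof}

\begin{theorem}\label{main}
A function $\sigma_0:(0,1)\to\{1,2,\dots,\infty\}$ is the splitting order of a Banach couple if and only if
$$\{\sigma_0>1\}\setminus\operatorname{int}\{\sigma_0=\infty\}$$
is countable. The couple can be chosen to consist of separable uniformly convex spaces with dense intersection.
\end{theorem}

\begin{proof}
Necessity is Corollary~\ref{countable}. For sufficiency we keep the notation above. For each $n$, choose a multiple $N=N(n)\ge2N_n$ of $N_n$ with $N\ge1/d_n$ and $N^ne^{-Nd_n}\le1$. Put
$$L_n=\{\theta\in[0,1]:\dist(\theta,\Delta_n)\ge d_n\}.$$
At \emph{level $n$} we consider the following finitely many pairs $(\theta_0,r)$:
\begin{itemize}
\item $(q_l,\sigma_0(q_l))$, for those $l\le n$ with $\sigma_0(q_l)<\infty$;
\item $(\theta_0,1)$, for $\theta_0$ in a finite $1/(2N)$-net of $L_n$.
\end{itemize}
For each pair, take $G$ from Lemma~\ref{block}, choose $\beta$ with $\kappa\ge\|G\|_{[0,1]}$, and put $G'=N^{1-r}G/\kappa$. Apply Lemma~\ref{couple} to all the pairs $(\beta,G')$, and let $\sigma$ be the splitting order of the resulting couple.

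By Lemma~\ref{local}(a,b), we may estimate $s_m(G',\theta)$ block by block. For the block coming from $g$, the parameter in Lemma~\ref{local}(c) is $t=N^{1-r}|g(\theta)|$.

Fix $\theta\in\Delta_i$ and $m\ge2$. Only finitely many pairs have level less than $\max(i,m)$, so these can be ignored. For the others, Lemma~\ref{block}(c) bounds the contribution of all blocks except $g$ in terms of $i$ and $m$. If $\theta\ne\theta_0$ and $g$ occurs, then $tN^{m-1}\le1$, so its contribution is bounded as well. If $\theta=\theta_0$, then $t=N^{1-r}$ with $r=\sigma_0(\theta)$. In this case the contribution of $g$ is bounded for $m\le r$, and is at least $N/K_m$ for $m=r+1$. Since $N(n)\to\infty$, we conclude that $\sigma=\sigma_0$ on $\bigcup_i\Delta_i=\{\sigma_0>1\}$.

Now suppose $\sigma_0(\theta)=1$. We claim that $\theta\in L_n$ for infinitely many $n$. Otherwise, since $\theta\notin O$, for every large $n$ there would be $l(n)\le n$ with $|\theta-q_{l(n)}|<d_n$. The choice of $d_n$ forces $l(n+1)=l(n)$. Then $\theta$ would be one of the points $q_l$, a contradiction.

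Whenever $\theta\in L_n$, some pair $(\theta_0,1)$ of level $n$ satisfies $|\theta-\theta_0|\le1/(2N)$. The block $g$ then occurs at $\theta$, with $1/3\le t\le3$. Hence $s_2(G',\theta)\ge N/K$, and so $\sigma(\theta)=1$.
\end{proof}

\section{Applications to Hilbert spaces}

We now show that a scale can pass, in a single step, from trivial sequences to sequences that are both singular and cosingular.

\begin{theorem}\label{hilbert}
For every $m\ge2$ there is a Banach couple such that, at $\theta=1/2$, the spaces $\X^{(1)},\dots,\X^{(m)}$ are isomorphic to $\ell_2$, and $\E_{n,k}$
\begin{itemize}
\item[(a)] splits if and only if $n+k\le m$;
\item[(b)] is singular if and only if $n\ge m$;
\item[(c)] is cosingular if and only if $k\ge m$.
\end{itemize}
\end{theorem}

For the proof we translate the strip to $|\Re z|<1/2$, so that the base point is $0$.

\subsection{The couple}
Put $N_j=2^{j^2}$ and $\alpha_j=N_j^{1/2-m}$. Choose integers $M_j$ increasing so fast that the numbers $\omega_j=2\pi/\log M_j$ satisfy
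$$\sum_j\omega_je^{N_j}\le1,\qquad\sum_{l>j}\omega_le^{N_l}\le\omega_j.$$
For $r\in\R$, let $P_j(r)$ be the orthogonal projection of $\C^2$ onto the line through $(\cos\alpha_j,e^{i\omega_jr}\sin\alpha_j)$. Then $P_j(r)-P_j(r')$ is a unitary multiplied by $\sin(2\alpha_j)\,|\sin(\omega_j(r-r')/2)|$.

On $H_i=(\C^2)^{\otimes i}$ put $D_i(r)=\sum_{j\le i}N_jP_j(r)$, with $P_j(r)$ acting on the $j$-th factor. The operator
$$W(z)=e^{-zD_i(r')}e^{zD_i(r)}=\sum_lW_lz^l$$
is the tensor product of the matrices
$$w_j(z)=1+\Big((e^{zN_j}-1)(1-P_j(r'))+(1-e^{-zN_j})P_j(r')\Big)\big(P_j(r)-P_j(r')\big).$$
Consequently
\begin{equation}\label{slow}
\|W(z)\|\le e^{|r-r'|}\qquad(|\Re z|\le1/2).
\end{equation}
For $l\ge1$, the $l$-th Taylor coefficient $w_{j,l}$ of $w_j$ is a unitary multiplied by
\begin{equation}\label{coef}
\frac{N_j^l}{l!}\,\sin(2\alpha_j)\,|\sin(\omega_j(r-r')/2)|.
\end{equation}
Since $\sum_j\alpha_jN_j^{m-1}<\infty$, we have, uniformly in $i,r,r'$,
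\begin{equation}\label{taylor}
\|W_l\|\le K\quad(l<m),\qquad\Big\|W_m-\sum_{j\le i}w_{j,m}\Big\|\le K.
\end{equation}

Let $H=(\sum_iH_i)_{\ell_2}$, and let $H_{00}$ be the subspace of finitely supported vectors. For a real sequence $\mathbf r=(r_i)$, let $D(\mathbf r)$ act as $D_i(r_i)$ on $H_i$. For $x\in H_{00}$ put
$$r_i(x)=\log(\|x\|/\|x_i\|),\qquad f_x(z)=e^{zD(\mathbf r(x))}x,$$
with $r_i(x)=0$ when $x_i=0$. For unit vectors $x,y$, \eqref{slow} gives
\begin{equation}\label{pair}
|\langle f_x(z),f_y(-\bar z)\rangle|\le\sum_i\max(\|x_i\|^2,\|y_i\|^2)\le2.
\end{equation}

Let $X_\pm$ be the completion of $H_{00}$ for the gauge of the convex hull of $\{f_x(\pm\frac12):\|x\|\le1\}$. By \eqref{pair} these gauges are norms, and $|\langle u,v\rangle|\le2\|u\|_{X_+}\|v\|_{X_-}$. They are invariant under changes of sign of the coordinates. So $(H_i)$ is an unconditional decomposition of both spaces, and $(X_-,X_+)$ is a couple inside $\prod_iH_i$.

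We have $f_x(z+it)=f_{x'}(z)$, where $x'=e^{itD(\mathbf r(x))}x$ has the same coordinate norms as $x$. Therefore
\begin{equation}\label{ext}
\|[f_x]\|_{\X^{(n)}}\le K_n\|x\|\qquad(n\ge1).
\end{equation}
For $f,g\in\F$, the function $\langle f(z),g(-\bar z)\rangle$ is analytic and bounded by $2\|f\|\|g\|$. This follows from the maximum principle for finitely supported functions, which are dense in $\F$. Together with \eqref{ext}, it shows that $\X^{(1)}=H$ with equivalent norms.

\subsection{Proof of Theorem~\ref{hilbert}}
For any $\mathbf r$ and $x\in H_{00}$ we can write
\begin{equation}\label{expand}
e^{zD(\mathbf r)}x=f_x(z)+\sum_{l\ge1}z^le^{zD(\mathbf r(x))}W_lx,
\end{equation}
where $W_l$ is block diagonal, with parameters $r=r_i$ and $r'=r_i(x)$ on $H_i$. By \eqref{taylor}, \eqref{ext} and induction on $n$,
\begin{equation}\label{all}
\|[e^{zD(\mathbf r)}x]\|_{\X^{(n)}}\le K\|x\|\qquad(n\le m),
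\end{equation}
uniformly in $\mathbf r$. Taking $\mathbf r=0$ gives a linear right inverse of $\pi_{m,1}$. Hence $\sigma\ge m$, and $\X^{(n)}\simeq H^n$ for $n\le m$.

Suppose that $\pi_{m+1,1}$ is not strictly singular. By a small perturbation, there is then a normalized block sequence $(u_l)$ in $H$ whose span admits a bounded linear lifting $T$ to $\X^{(m+1)}$. The vectors $Tu_l-[f_{u_l}]$ form a bounded sequence in $\zeta\X^{(m)}$, which is isomorphic to a Hilbert space.

Fix $j$ and take $M_j$ of the blocks, all supported on indices $i\ge j$. By the parallelogram law we can choose signs so that the unit vector $u=M_j^{-1/2}\sum\pm u_l$ satisfies
$$\Big\|Tu-M_j^{-1/2}\sum\pm[f_{u_l}]\Big\|\le K,$$
with $K$ independent of $j$.

Let $\mathbf r$ agree with $\mathbf r(u_l)$ on the support of each $u_l$. Then $M_j^{-1/2}\sum\pm f_{u_l}=e^{zD(\mathbf r)}u$, so the expansion of this function has norm at most $K$ in $\X^{(m+1)}$. In \eqref{expand} with $x=u$, the first term is bounded by \eqref{ext}, and the terms with $1\le l<m$ are bounded by \eqref{taylor} and \eqref{all}. The remaining term is $\zeta^mW_mu$. It follows that $\|W_mu\|\le K$.

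On the support of $u$, however, $r_i(u)-r_i=\frac12\log M_j=\pi/\omega_j$. By \eqref{coef}, $w_{j,m}$ is then a unitary multiplied by at least $N_j^{1/2}/m!$. Also $\|w_{l,m}\|\le2N_l^{1/2}$ for $l<j$, and
$$\sum_{l>j}\|w_{l,m}\|\le\frac{\pi}{\omega_j}\sum_{l>j}\omega_lN_l^{1/2}\le\pi.$$
Thus \eqref{taylor} gives
$$\|W_mu\|\ge\frac{N_j^{1/2}}{m!}-2\sum_{l<j}N_l^{1/2}-K\longrightarrow\infty,$$
a contradiction.

So $\pi_{n+1,1}$ is strictly singular for $n\ge m$, and it has a right inverse for $n<m$. Assertions (a) and (b) now follow from Propositions~\ref{order} and \ref{sing}.

For (c), consider the coefficient of $z^{n-1}$ in $\langle f(z),g(-\bar z)\rangle$. It is a bounded sesquilinear form in $[f],[g]\in\X^{(n)}$, and so defines a conjugate-linear map $\Theta_n:\X^{(n)}\to(\X^{(n)})^*$. Directly from the definition,
$$\imath_{n,n+k}^*\Theta_{n+k}=\Theta_n\pi_{n+k,n},\qquad
\Theta_{n+k}\imath_{k,n+k}=(-1)^n\pi_{n+k,k}^*\Theta_k.$$
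Since $\Theta_1$ is an isomorphism, the three-lemma shows inductively that every $\Theta_n$ is one. All the spaces are reflexive, so $\imath_{n,n+k}$ is strictly cosingular exactly when its adjoint is strictly singular. By the first identity, this happens exactly when $\pi_{n+k,n}$ is strictly singular, that is, when $k\ge m$. \qed

\section{Open ends}

\subsection{Singularity along the scale}
Theorem~\ref{hilbert} concerns a single parameter, and we have no analogue of Theorem~\ref{main} for singular or cosingular sequences. Is the set of parameters at which some $\E_{n,k}$ is singular, but $\E_{1,1}$ is not, always countable?

\subsection{Isomorphisms along the scale}
The proof of Theorem~\ref{two} shows that $\ell_1(X_a)$ and $\ell_1(X_\theta)$ are isomorphic. We do not know whether $X_a$ and $X_\theta$ must themselves be isomorphic under its hypotheses.

\end{document}
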